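\documentclass{article}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=(\roman*)}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{notation}[definition]{Notation}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dl}{\,\mathrm{d}}
\newcommand{\ol}[2]{\overline{#1#2}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ball}[2]{\mathrm{B}_{#2}(#1)}
\DeclareMathOperator{\epi}{epi}
\DeclareMathOperator{\dist}{dist}

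\title{A Dimension-Free Self-Concordant Barrier for the Geometric Median}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The geometric median of $n$ points in $\R^d$ minimizes the sum of the Euclidean distances to these points. An interior-point method for this problem needs a self-concordant barrier, and its number of Newton steps scales with the square root of the barrier parameter. For the sublevel sets of the sum of distances, the known barriers have parameter $O(\min(n,d))$. Cohen, Lee, Miller, Pachocki, and Sidford (2016) asked for the minimal parameter. We show that it is bounded by a universal constant. The barrier is explicit and is defined on the whole epigraph. The same constant works for arbitrary weights, for arbitrary distributions, and for all power Fr\'echet means with exponent in $[1,2]$. The construction rests on the second order bound for distance functions that underlies variance inequalities for the Fr\'echet median.
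\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Geometric Median}
Let $y_1,\dots,y_n\in\R^d$ and $w_1,\dots,w_n>0$, and write $\ol yq:=\norm{y-q}$ for the Euclidean distance. A \emph{geometric median} (or \emph{Fermat--Weber point}) is a minimizer of
\begin{equation}\label{eq:finite}
v(q)=\sum_{i=1}^n w_i\,\ol{y_i}q\,.
\end{equation}
It is the Euclidean case of the Fr\'echet median. As in \cite{Sch23}, we call $v$ the \emph{variance functional}. This article is about the convex sets
\begin{equation}
\epi v:=\{(q,t)\in\R^d\times\R\mid v(q)\le t\}\qquad\text{and}\qquad \{v\le a\}:=\{q\in\R^d\mid v(q)\le a\}\,.
\end{equation}

\subsection{Self-Concordant Barriers}
\begin{definition}[\cite{NN94}]\label{def:barrier}
Let $\mathcal K$ be a closed convex set with nonempty interior. A convex $C^3$ function $F$ on the interior of $\mathcal K$ is a \emph{$\nu$-self-concordant barrier} for $\mathcal K$ if it tends to $\infty$ at every boundary point and, at all interior points and for all directions $h$,
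\begin{equation}
|D^3F[h,h,h]|\le 2\,D^2F[h,h]^{3/2}\qquad\text{and}\qquad DF[h]^2\le\nu\, D^2F[h,h]\,.
\end{equation}
\end{definition}
With such a barrier, a linear function can be minimized over $\mathcal K$ to accuracy $\epsilon$ in about $\sqrt\nu\log(1/\epsilon)$ Newton steps. For \eqref{eq:finite}, one second order cone per point yields $\nu=O(n)$, and the universal barrier yields $\nu=O(d)$. Cohen, Lee, Miller, Pachocki, and Sidford \cite[Section 1.2]{CLM16} point out these two bounds and pose the open question of determining the minimal parameter of a barrier for $\{v\le a\}$.

\subsubsection{A Constant Parameter}
We answer this question up to a constant factor: there is a number $\nu_0$ such that, for all $n$ and $d$ and all points and weights,
\begin{equation}
\epi v\ \text{ and }\ \{v\le a\},\ a>\min v,\quad\text{have $\nu_0$-self-concordant barriers,}
\end{equation}
see Theorem \ref{thm:main} and Corollary \ref{cor:sublevel}. As no barrier for these sets has a parameter below $1$, the minimal parameter is $\Theta(1)$.

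\subsubsection{From Variance Inequalities to Barriers}
Sch\"otz \cite[Section 4]{Sch23} shows that the distance $g$ from a point to a unit-speed geodesic in a Hadamard space fulfills
\begin{equation}\label{eq:key}
g\,g''\ge 1-(g')^2
\end{equation}
wherever $g''$ exists, with equality in Euclidean spaces. Integrating \eqref{eq:key} gives a variance inequality \cite[Section 6]{Sch23}: the variance functional is curved along a geodesic unless the mass lies close to that geodesic. We use this idea to repair the two defects of the obvious candidate $-\log(t-v(q))$.

The first defect is that $v$ has kinks. We round off each kink at a radius determined by the surrounding mass. This yields a smooth substitute $\sigma$ for the slack $t-v(q)$.

The second defect is that $-\log\sigma$ can be flat along a line. For a single distance function, \eqref{eq:key} reads
\begin{equation}\label{eq:keylog}
(-\log g)''+2\,\frac{g''}{g}=\frac{1}{g^2}
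\end{equation}
in the Euclidean case. Thus, $-\log g$ supplies curvature exactly where $g$ lacks it. Adding one such term per point would again cost $\nu\approx n$. Instead, we take a soft maximum of these terms, in which each cluster of points is counted at most once. The number of clusters can be huge in high dimension. But by the variance inequality, either $v$ is already curved or the clusters are arranged along a line, where they can be counted independently of $d$.

\subsection{Related Work}
\subsubsection{Barriers for General Convex Sets}
Nesterov and Nemirovskii \cite{NN94} show that every convex body in $\R^d$ has a barrier with parameter $O(d)$. The sharp value $d$ is attained by the universal barrier \cite{LY21} and by the entropic barrier \cite{BE19,Che23}. For polytopes, Lee and Sidford \cite{LS19} come within logarithmic factors of $d$ with an efficiently computable barrier that reweights the constraints. Our construction shares the principle that redundant terms should receive small weights. A general construction cannot go below $d$, as the cube requires this value.

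\subsubsection{Interior-Point Methods for the Median}
The second order cone formulation is analyzed in \cite{XY97} and extended to hyperbolic space in \cite{HNW23}. In \cite{CLM16}, a running time of $O(nd\log^3(n/\epsilon))$ is obtained from a barrier with parameter $O(n)$ by a tailored long-step method. It exploits that the Hessian has at most one direction of small curvature, which is also the geometric reason behind our result. We are not aware of an earlier barrier for $\{v\le a\}$ that improves on $O(\min(n,d))$.

\subsubsection{Regularized Distances}
Smoothing at a locally chosen scale and building a smooth distance function from a sum over scales are ideas of Whitney, see \cite[Chapter VI]{Ste70}. The measures in section \ref{ssec:packing} are a single-scale variant of those in Frostman's lemma \cite[Chapter 8]{Mat95}. The classical constants in these constructions depend on the dimension, and Whitney's regularized distance comes with no convexity guarantee.

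\subsection{Contribution}
\begin{enumerate}[label=(\Roman*)]
\item We construct a $\nu_0$-self-concordant barrier for the epigraph of the median variance functional of an arbitrary measure (Theorem \ref{thm:main}). This settles the question of \cite{CLM16} (Corollary \ref{cor:sublevel}).
\item The same $\nu_0$ works for a class of transformed Fr\'echet means that contains the pseudo-Huber loss and all powers $x^\alpha$, $\alpha\in[1,2]$ (Corollary \ref{cor:tran}).
\item All sublevel sets of \eqref{eq:finite} are ellipsoids up to a universal factor (Corollary \ref{cor:round}).
\item The standard short-step method finds a $(1+\epsilon)$-approximate geometric median in $O(\log(1/\epsilon))$ Newton steps. For the maximum of $k$ variance functionals, it needs $O(\sqrt k\log(k/\epsilon))$ steps (Corollary \ref{cor:ipm}).
\end{enumerate}

\subsection{Outline}
Section \ref{sec:prelim} fixes the setting. The smooth slack is constructed in section \ref{sec:smooth} and the soft maximum in section \ref{sec:flat}. We combine them in section \ref{sec:barrier} and draw consequences in section \ref{sec:conseq}. The appendix contains the standard facts on barriers that we use and two elementary proofs.

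\section{Preliminaries}\label{sec:prelim}

\subsection{Basic Setup}
The letters $c,C\in(0,\infty)$ denote universal constants, which may change from line to line. In particular, they do not depend on $d$. We write $a\asymp b$ for $ca\le b\le Ca$. The open ball with center $q$ and radius $r$ is $\ball qr$.

We work with a nonzero Borel measure $\mu$ on $\R^d$ such that
\begin{equation}\label{eq:mu}
\int\frac{\mu(\mathrm dy)}{1+\norm y}<\infty\,.
\end{equation}
Infinite measures are admitted for the sake of section \ref{ssec:tran}. The variance functional of $\mu$ is
\begin{equation}\label{eq:v}
v(q):=\int\Big(\ol yq-\norm y+\frac{\ip yq}{1+\norm y}\Big)\mu(\mathrm dy)\,.
\end{equation}
The integrand vanishes at $q=0$. For $q\ne y$, its gradient in $q$ has norm at most $C(1+\norm q)/(1+\norm y)$. Hence, $v$ is finite, convex, and continuous.

If $\mu=\sum_iw_i\delta_{y_i}$, then \eqref{eq:v} and \eqref{eq:finite} differ by an affine function. If $\mu$ is the distribution of a random variable $Y$, the same is true for \eqref{eq:v} and $\E[\ol Yq-\norm Y]$. Adding an affine function changes the epigraph by an affine bijection, which does not affect the barrier parameter.

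\subsection{Transformed Distance Functions}
For $z,h\in\R^d$, let $g(\xi):=\norm{z+\xi h}$. Wherever $g>0$, differentiating $g^2$ gives the Euclidean form of \eqref{eq:key} and its derivative,
\begin{equation}\label{eq:G}
g\,g''=\norm h^2-(g')^2\,,\qquad g'''=-3\,\frac{g'g''}{g}\,.
\end{equation}
To round off the norm, we use
\begin{equation}
\varphi(z):=\tau_0(\norm z)\,,\qquad
\tau_0(x):=\begin{cases}\frac1{16}(5+15x^2-5x^4+x^6)&\text{for }x\le1\,,\\ x&\text{for }x>1\,.\end{cases}
\end{equation}
The function $\tau_0$ is nondecreasing and convex with concave derivative, so it is a transformation in the sense of \cite{Sch23}. The next lemma shows that $\varphi$ retains \eqref{eq:key} up to a constant. It is proved in appendix \ref{app:omitted}.

\begin{lemma}\label{lmm:phi}
Let $z,h\in\R^d$.
\begin{enumerate}
\item The function $\varphi$ is convex and $C^3$, and $\max(\norm z,\frac5{16})\le\varphi(z)\le\norm z+\frac5{16}$. On the closed unit ball, its first three derivatives have operator norm at most $C$.
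\item $D\varphi(z)[h]^2+\varphi(z)\,D^2\varphi(z)[h,h]\ge\frac14\norm h^2$.
\item $D^2\varphi(z)[h,h]\ge\norm h^2\dist(z,\R h)^2\,(1+\norm z)^{-3}$.
\end{enumerate}
\end{lemma}

\section{Smoothing the Variance Functional}\label{sec:smooth}
In this section, we replace $v$ by a smooth function that exceeds it by at most a prescribed level $s>0$. Then we tie $s$ to the slack $t-v(q)$. The result is a barrier that is convex, but possibly too flat in one direction (Proposition \ref{prp:slack}).

\subsection{The Local Scale}
For fixed $q$, the function $r\mapsto\int(r-\ol yq)_+\,\mu(\mathrm dy)$ is finite, convex, and unbounded on $[0,\infty)$, and it vanishes at $0$. Thus, it takes each positive value exactly once.

\begin{definition}
For $q\in\R^d$ and $s>0$, the \emph{local scale} $\ell(q,s)>0$ is the solution $r$ of
\begin{equation}
\int(r-\ol yq)_+\,\mu(\mathrm dy)=s\,.
\end{equation}
With the probability density $\kappa(u):=630\,(u-1)_+^4(2-u)_+^4$, the \emph{smoothing radius} of $y\in\R^d$ is
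\begin{equation}
R_y(s):=\frac18\int_1^2\ell(y,us)\,\kappa(u)\dl u\,.
\end{equation}
\end{definition}

\begin{lemma}\label{lmm:scale}
Let $q,y\in\R^d$, $s>0$, and $\ell:=\ell(q,s)$.
\begin{enumerate}
\item We have $|\ell(y,s)-\ell|\le\ol yq$, and $\ell\le\ell(q,us)\le u\ell$ for $u\ge1$.
\item We have $\mu(\ball q\ell)\ge s/\ell$ and $\mu(\ball q{\ell/2})\le2s/\ell$.
\item The function $R_y$ is $C^3$ with $|s^kR_y^{(k)}(s)|\le CR_y(s)$ for $k\le3$, and
\begin{equation}\label{eq:R}
\tfrac18(\ell-\ol yq)\le R_y(s)\le\tfrac14(\ell+\ol yq)\,.
\end{equation}
\end{enumerate}
\end{lemma}
See appendix \ref{app:omitted} for a proof. Note that $R_y(s)$ does not depend on $q$. Nevertheless, by \eqref{eq:R}, it is comparable to $\ell(q,s)$ whenever $q$ is close to $y$.

\subsection{Smoothed Distances}
\begin{definition}
The \emph{smoothed distance} and the \emph{smoothed variance functional} are
\begin{equation}
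f_y(q,s):=R_y(s)\,\varphi\Big(\frac{q-y}{R_y(s)}\Big)\,,\qquad
V(q,s):=v(q)+\int\big(f_y(q,s)-\ol yq\big)\,\mu(\mathrm dy)\,.
\end{equation}
\end{definition}

\begin{notation}\label{not:local}
For given $q,h\in\R^d$ and $s>0$, we abbreviate $\ell:=\ell(q,s)$, $f_y:=f_y(q,s)$, and
\begin{equation}
f_y^{jk}:=s^k\,\partial_s^kD_q^jf_y(q,s)[h,\dots,h]\,,\qquad V^{jk}:=s^{k-1}\,\partial_s^kD_q^jV(q,s)[h,\dots,h]
\end{equation}
for $j+k\le3$. Furthermore, we set
\begin{equation}
Q_y:=f_y^{20}\ge0\,,\qquad H:=\frac1s\int Q_y\,\mu(\mathrm dy)\,,\qquad U:=\frac{\norm h}{\ell}\,.
\end{equation}
A point $y$ is \emph{near} if $\ol yq<R_y(s)$ and \emph{far} otherwise.
\end{notation}

\begin{lemma}\label{lmm:f}
Let $j+k\le3$.
\begin{enumerate}
\item\label{f:near} The near points lie in $\ball q{\ell/3}$ and have mass at most $2s/\ell$. For near $y$,
\begin{equation}
|f_y^{jk}|\le C\ell\,U^j\qquad\text{and}\qquad|f_y^{11}|\le C\sqrt{\ell\,Q_y}\,.
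\end{equation}
\item\label{f:far} For far $y$, we have $f_y=\ol yq$, $f_y^{jk}=0$ if $k\ge1$, and $|f_y^{30}|\le CUQ_y$.
\item\label{f:all} For all $y$, we have $f_y\asymp\ell+\ol yq$ and $|f_y^{jk}|\le Cf_yU^j$.
\item\label{f:lower} For all $y$,
\begin{equation}
(f_y^{10})^2+f_yQ_y\ge\frac14\norm h^2\qquad\text{and}\qquad Q_y\ge c\,\norm h^2\,\frac{\dist(y,q+\R h)^2}{(\ell+\ol yq)^3}\,.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Write $R:=R_y(s)$ and $z:=(q-y)/R$. Then $f_y^{10}=D\varphi(z)[h]$ and $Q_y=D^2\varphi(z)[h,h]/R$.
\begin{enumerate}
\item If $y$ is near, \eqref{eq:R} yields $\ol yq<\ell/3$ and $\ell/12\le R\le\ell/3$. The mass bound follows from Lemma \ref{lmm:scale} (ii).

By Lemma \ref{lmm:phi} (i), the derivative of $(x,R)\mapsto R\varphi(x/R)$ of order $j$ in $x$ and order $i$ in $R$ has norm at most $CR^{1-i-j}$ for $\norm x\le R$ and $i+j\le3$. The chain rule and Lemma \ref{lmm:scale} (iii) now give the first bound.

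For the second, note that
\begin{equation}
f_y^{11}=-\frac{sR_y'(s)}{R}\,D^2\varphi(z)[h,z]\,.
\end{equation}
The Cauchy--Schwarz inequality for the positive semidefinite form $D^2\varphi(z)$ yields $|f_y^{11}|\le C\sqrt{RQ_y}$.

\item On $\{\norm z\ge1\}$, the function $\varphi$ and its first three derivatives agree with those of the norm. Hence, $f_y$ agrees with $\ol yq$ to third order in $(q,s)$. By \eqref{eq:R}, we have $\ell\le9\,\ol yq$. Thus, \eqref{eq:G} implies $|f_y^{30}|\le3\norm hQ_y/\ol yq\le27\,UQ_y$.

\item By Lemma \ref{lmm:phi} (i) and \eqref{eq:R}, we have $f_y\asymp R+\ol yq\asymp\ell+\ol yq$. For near $y$, the derivative bounds follow from \ref{f:near}. For far $y$, they follow from \ref{f:far} together with $|f_y^{10}|\le\norm h$ and $Q_y\le\norm h^2/\ol yq$.

\item This is Lemma \ref{lmm:phi} (ii) and (iii) after rescaling, using $R+\ol yq\asymp\ell+\ol yq$.\qedhere
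\end{enumerate}
\end{proof}

\begin{lemma}\label{lmm:V}
The function $V$ is $C^3$ on $\R^d\times(0,\infty)$, and $0\le V(q,s)-v(q)\le s$. Moreover, $V^{20}=H<\infty$ and
\begin{equation}
|V^{jk}|\le CU^j\ \text{ if }k\ge1\,,\qquad|V^{11}|\le C\sqrt H\,,\qquad|V^{30}|\le C(U^3+UH)\,.
\end{equation}
\end{lemma}
\begin{proof}
The difference $f_y-\ol yq$ vanishes for far $y$ and lies in $[0,\ell/3]$ for near $y$. With Lemma \ref{lmm:f} \ref{f:near}, we obtain $0\le V-v\le s$.

The function $V$ is the integral \eqref{eq:v} with $f_y$ in place of $\ol yq$. Let $(q,s)$ range over a compact set. Then $\ell$ is bounded above and away from $0$, and all near points lie in a fixed ball. For $y$ in a bounded set, the first three derivatives of the integrand are bounded by Lemma \ref{lmm:f} \ref{f:all}. For large $y$, they are $O(1/\norm y)$. By \eqref{eq:mu} and dominated convergence, $V$ is $C^3$, and
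\begin{equation}
V^{jk}=\frac1s\int f_y^{jk}\,\mu(\mathrm dy)\qquad\text{if }j\ge2\text{ or }k\ge1\,.
\end{equation}
By Lemma \ref{lmm:f} \ref{f:near}, the near points contribute at most $CU^j$ to this expression. By Lemma \ref{lmm:f} \ref{f:far}, the far points contribute $0$ if $k\ge1$, and at most $CUH$ if $j=3$. Finally, the Cauchy--Schwarz inequality yields
\begin{equation}
|V^{11}|\le\frac Cs\int_{\text{near}}\sqrt{\ell\,Q_y}\,\mu(\mathrm dy)\le\frac Cs\sqrt{2s}\,\sqrt{sH}\,.\qedhere
\end{equation}
\end{proof}

\subsection{The Smooth Slack}
By Lemma \ref{lmm:V}, there is a universal constant $C_0\ge1$ such that
\begin{equation}\label{eq:C0}
|V^{01}|\le C_0\qquad\text{and}\qquad H+2V^{11}x+V^{02}x^2\ge\tfrac12H-C_0x^2\quad\text{for all }x\in\R\,.
\end{equation}
Set $K:=4C_0$. The derivative of $s\mapsto Ks+V(q,s)$ is $K+V^{01}\in[K/2,2K]$. Hence, this function maps $(0,\infty)$ bijectively onto $(v(q),\infty)$.

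\begin{definition}
For $t>v(q)$, the \emph{smooth slack} $\sigma=\sigma(q,t)>0$ is the solution of
\begin{equation}\label{eq:sigma}
K\sigma+V(q,\sigma)=t\,.
\end{equation}
\end{definition}
By the implicit function theorem, $\sigma$ is $C^3$. By Lemma \ref{lmm:V},
\begin{equation}\label{eq:sigmabound}
K\sigma\le t-v(q)\le(K+1)\sigma\,.
\end{equation}

\begin{notation}\label{not:line}
Fix $(q,t)$ with $t>v(q)$ and a direction $(h,\eta)\in\R^d\times\R$. We use Notation \ref{not:local} with $s=\sigma(q,t)$. For a function $\Psi$ of $(q,t)$, let $\Psi^{(j)}$ be the $j$-th derivative of $\xi\mapsto\Psi(q+\xi h,t+\xi\eta)$ at $0$. A function of $(q,s)$ is regarded as a function of $(q,t)$ via $s=\sigma(q,t)$. Set
\begin{equation}
X_j:=\frac{\sigma^{(j)}}{\sigma}\,,\qquad X:=X_1\,,\qquad N:=\sqrt{U^2+H+X^2}\,.
\end{equation}
\end{notation}
The quantity $N$ will turn out to be the local norm of our barrier, up to a constant factor.

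\begin{proposition}\label{prp:slack}\mbox{ }
\begin{enumerate}
\item We have $|X_2|\le C(H+X^2)$ and $|X_3|\le CN^3$. In particular, $|(\log\sigma)^{(j)}|\le CN^j$ for $j=1,2,3$.
\item We have $(-\log\sigma)^{(2)}\ge c\,(H+X^2)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Differentiate \eqref{eq:sigma} two and three times along the line and divide by $\sigma$. As the right-hand side is affine, we obtain
\begin{align}
-(K+V^{01})X_2&=H+2V^{11}X+V^{02}X^2\,,\label{eq:X2}\\
-(K+V^{01})X_3&=V^{30}+3V^{21}X+3V^{12}X^2+V^{03}X^3+3(V^{11}+V^{02}X)X_2\,.
\end{align}
Lemma \ref{lmm:V} now implies (i). From \eqref{eq:C0} and \eqref{eq:X2}, we get
\begin{equation}
-X_2\ge\frac{H}{4K}-\frac{2C_0}{K}X^2=\frac H{4K}-\frac12X^2\,.
\end{equation}
As $(-\log\sigma)^{(2)}=X^2-X_2$, this proves (ii).
\end{proof}

\section{Curvature in the Flat Direction}\label{sec:flat}
The lower bound in Proposition \ref{prp:slack} misses the term $U^2$ of $N^2$. In this section, we construct a function that provides this term and loses only a multiple of $H+X^2$ (Proposition \ref{prp:potential}).

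\subsection{Packing Measures}\label{ssec:packing}
We first thin out $\mu$ so that no cluster of diameter $\rho$ counts more than once.

\begin{lemma}\label{lmm:packing}
For all $\rho,\theta>0$, there is a Borel measure $\mu_{\rho,\theta}$ such that
\begin{enumerate}
\item $\mu_{\rho,\theta}\le\theta\mu$,
\item $\mu_{\rho,\theta}(A)\le1$ for all Borel sets $A$ of diameter at most $\rho$,
\item $\mu_{\rho,\theta}(\ball q{r+3\rho})\ge\min\big(1,\theta\mu(\ball qr)\big)$ for all $q\in\R^d$ and $r>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Partition the support of $\mu$ into countably many Borel sets $P_1,P_2,\dots$ of diameter at most $\rho$. Write $i\sim j$ if $\dist(P_i,P_j)\le\rho$. Define recursively
\begin{equation}
m_j:=\min\Big(\theta\mu(P_j),\ \Big(1-\sum_{i<j,\ i\sim j}m_i\Big)_+\Big)\,.
\end{equation}
On $P_j$, let $\mu_{\rho,\theta}$ be the multiple of $\mu$ with total mass $m_j$. Then (i) is clear.

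For (ii), take finitely many cells that meet $A$ and have positive $m_j$. They are pairwise related by $\sim$. The definition of $m_j$ for the last of them shows that their total mass is at most $1$.

For (iii), consider the cells that meet $\ball qr$. If $m_j=\theta\mu(P_j)$ for all of them, their total mass is at least $\theta\mu(\ball qr)$. Otherwise, one of them fulfills $\sum_{i\le j,\ i\sim j}m_i\ge1$. In both cases, the cells involved lie in $\ball q{r+3\rho}$.
\end{proof}

Fix one such measure for each pair $(\rho,\theta)$. These measures do not depend on $q$ or $s$, so they will not be differentiated.

\subsection{The Potential}
\begin{definition}
Let $\D:=\{2^j\mid j\in\mathbb Z\}$ and $\chi(u):=u/(1+u)^3$. For $\rho\in\D$, $s>0$, and $p\in\{5,7\}$, set
\begin{equation}
\omega_{\rho,s}:=\sum_{\lambda\in\D}\chi(s/\lambda)\,\mu_{\rho,\rho/\lambda}\,,\qquad
Z_p(q,s):=\sum_{\rho\in\D}\rho^2\int\frac{\omega_{\rho,s}(\mathrm dy)}{(f_y(q,s)+\rho)^p}\,.
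\end{equation}
We call $Z:=Z_5$ the \emph{potential}.
\end{definition}
The sums of $\chi(s/\lambda)$ and of $(s/\lambda)\chi(s/\lambda)$ over $\lambda\in\D$ are at most $C$. Thus, Lemma \ref{lmm:packing} (i) and (ii) imply
\begin{equation}\label{eq:omega}
\omega_{\rho,s}\le C\,\frac\rho s\,\mu\qquad\text{and}\qquad\omega_{\rho,s}(A)\le C\quad\text{if $A$ has diameter at most }\rho\,.
\end{equation}
The second part of the next lemma is where the variance inequality replaces a covering argument in $\R^d$ by one on a line.

\begin{lemma}\label{lmm:Z}
We use Notation \ref{not:local}.
\begin{enumerate}
\item For $p\in\{5,7\}$, we have $Z_p\ge c\,\ell^{2-p}$.
\item If $h\ne0$, then $Z\le C\ell^{-3}(1+H/U^2)$. In particular, $Z$ is finite.
\item We have
\begin{equation}
\sum_{\rho\in\D}\rho^2\int\frac{Q_y}{(f_y+\rho)^6}\,\omega_{\rho,s}(\mathrm dy)\le C\ell^{-3}H\,.
\end{equation}
\end{enumerate}
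\end{lemma}
\begin{proof}\mbox{ }
\begin{enumerate}
\item Choose $\rho,\lambda\in\D$ with $\rho\in[\ell,2\ell)$ and $\lambda\in(s/2,s]$. Then $\chi(s/\lambda)\ge2/27$. By Lemma \ref{lmm:scale} (ii), we have $(\rho/\lambda)\,\mu(\ball q\ell)\ge1$. Hence, Lemma \ref{lmm:packing} (iii) yields $\omega_{\rho,s}(\ball q{7\ell})\ge2/27$. On this ball, $f_y+\rho\le C\ell$.

\item Let $\rho,T\in\D$ with $T\ge\max(\rho,\ell)$. We claim that
\begin{equation}\label{eq:count}
\omega_{\rho,s}(\ball qT)\le C\,\frac T\rho\Big(1+\frac{T^2H}{\norm h^2}\Big)\,.
\end{equation}
Split $\ball qT$ into the set $A_1$ of points within distance $\rho/4$ of the line $q+\R h$ and the remainder $A_2$.

Hyperplanes orthogonal to $h$ with spacing $\rho/2$ cut $A_1$ into at most $5T/\rho$ pieces of diameter at most $\rho$. Hence, $\omega_{\rho,s}(A_1)\le CT/\rho$ by \eqref{eq:omega}.

For $y\in A_2$, Lemma \ref{lmm:f} \ref{f:lower} yields $Q_y\ge c\norm h^2\rho^2/T^3$. By \eqref{eq:omega} and Markov's inequality,
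\begin{equation}
\omega_{\rho,s}(A_2)\le C\,\frac\rho s\,\mu(A_2)\le C\,\frac\rho s\cdot\frac{sH\,T^3}{\norm h^2\rho^2}\,.
\end{equation}
This proves \eqref{eq:count}.

For given $y$ and $\rho$, let $T\in\D$ be minimal with $T>\max(\rho,\ell,\ol yq)$. Then $y\in\ball qT$, and $f_y+\rho\ge cT$ by Lemma \ref{lmm:f} \ref{f:all}. Therefore, with sums over $\D$,
\begin{align}
Z&\le C\sum_{T\ge\ell}T^{-5}\sum_{\rho\le T}\rho^2\,\omega_{\rho,s}(\ball qT)\\
&\le C\sum_{T\ge\ell}T^{-3}\Big(1+\frac{T^2H}{\norm h^2}\Big)
\le C\Big(\ell^{-3}+\frac{H}{\ell\,\norm h^2}\Big)\,.
\end{align}

\item By \eqref{eq:omega}, the left-hand side is at most
\begin{equation}
\frac Cs\int Q_y\sum_{\rho\in\D}\frac{\rho^3}{(f_y+\rho)^6}\,\mu(\mathrm dy)\le\frac Cs\int\frac{Q_y}{f_y^3}\,\mu(\mathrm dy)\,.
\end{equation}
The claim follows from $f_y\ge c\ell$.\qedhere
\end{enumerate}
\end{proof}

\begin{proposition}\label{prp:potential}
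The function $(q,t)\mapsto\log Z(q,\sigma(q,t))$ is $C^3$ on the interior of $\epi v$. In Notation \ref{not:line},
\begin{enumerate}
\item $|(\log Z)^{(j)}|\le CN^j$ for $j=1,2,3$,
\item $(\log Z)^{(2)}\ge cU^2-C(H+X^2)$.
\end{enumerate}
\end{proposition}
\begin{proof}
The potential is the integral of
\begin{equation}
W:=\chi(s/\lambda)\,\rho^2\,(f_y(q,s)+\rho)^{-5}
\end{equation}
with respect to a fixed measure on the triples $(\rho,\lambda,y)$. By Lemma \ref{lmm:f} \ref{f:all}, the first three derivatives of $\log W$ in $(q,s)$ are locally bounded, uniformly in $(\rho,\lambda,y)$. Thus, on a small ball, $W$ and its derivatives are dominated by a multiple of the value of $W$ at the center, which is integrable. Hence, $Z$ is $C^3$ and we may differentiate under the integral.
\begin{enumerate}
\item By the chain rule,
\begin{align}
f_y^{(1)}&=f_y^{10}+f_y^{01}X\,,\label{eq:f1}\\
f_y^{(2)}&=Q_y+2f_y^{11}X+f_y^{02}X^2+f_y^{01}X_2\,,\label{eq:f2}\\
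f_y^{(3)}&=f_y^{30}+3f_y^{21}X+3f_y^{12}X^2+f_y^{03}X^3+3(f_y^{11}+f_y^{02}X)X_2+f_y^{01}X_3\,.
\end{align}
Lemma \ref{lmm:f} \ref{f:all} and Proposition \ref{prp:slack} (i) imply $|f_y^{(j)}|\le Cf_yN^j$. Up to a term that does not depend on $(q,t)$,
\begin{equation}\label{eq:logW}
\log W=\log\sigma-3\log(\sigma+\lambda)-5\log(f_y+\rho)\,.
\end{equation}
It follows that $|(\log W)^{(j)}|\le CN^j$, and hence $|W^{(j)}|\le CWN^j$, for $j=1,2,3$. Integration yields $|Z^{(j)}|\le CZN^j$, which implies (i).

\item Let $\E_\pi$ denote the expectation under the probability measure $\pi$ on triples that has density $W/Z$. Then
\begin{equation}\label{eq:softmax}
(\log Z)^{(2)}=\E_\pi\big[(\log W)^{(2)}\big]+\mathrm{Var}_\pi\big[(\log W)^{(1)}\big]\ge\E_\pi\big[(\log W)^{(2)}\big]\,.
\end{equation}
The second derivatives of the first two terms in \eqref{eq:logW} are bounded in absolute value by $C(X^2+|X_2|)\le C(H+X^2)$.

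For the third term, we imitate \eqref{eq:keylog}. From \eqref{eq:f1} and Lemma \ref{lmm:f} \ref{f:all}, \ref{f:lower}, we obtain
\begin{equation}
(f_y^{(1)})^2\ge\tfrac12(f_y^{10})^2-Cf_y^2X^2\ge\tfrac18\norm h^2-\tfrac12f_yQ_y-Cf_y^2X^2\,.
\end{equation}
By Lemma \ref{lmm:f} \ref{f:near} and \ref{f:far}, we have $2|f_y^{11}X|\le Q_y+Cf_yX^2$. Hence, \eqref{eq:f2} yields
\begin{equation}
f_y^{(2)}\le2Q_y+Cf_y(H+X^2)\,.
\end{equation}
Together,
\begin{align}
\big(-\log(f_y+\rho)\big)^{(2)}&=\frac{(f_y^{(1)})^2}{(f_y+\rho)^2}-\frac{f_y^{(2)}}{f_y+\rho}\\
&\ge\frac{\norm h^2}{8(f_y+\rho)^2}-\frac{5\,Q_y}{2(f_y+\rho)}-C(H+X^2)\,.
\end{align}
By Lemma \ref{lmm:Z} (i) and (iii), we have $\E_\pi[Q_y/(f_y+\rho)]\le CH$. Moreover, $\E_\pi[(f_y+\rho)^{-2}]=Z_7/Z$. Thus, \eqref{eq:softmax} implies
\begin{equation}
(\log Z)^{(2)}\ge\frac58\norm h^2\,\frac{Z_7}{Z}-C(H+X^2)\,.
\end{equation}
If $h=0$, this is the claim. Otherwise, Lemma \ref{lmm:Z} (i) and (ii) yield
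\begin{equation}
\norm h^2\,\frac{Z_7}Z\ge c\,\frac{U^4}{U^2+H}\ge c\,(U^2-H)\,.\qedhere
\end{equation}
\end{enumerate}
\end{proof}

\section{The Barrier}\label{sec:barrier}
We now add the two parts. The curvature that one of them lacks is supplied by the other.

\begin{theorem}\label{thm:main}
There are universal constants $A,B,\nu_0\in(0,\infty)$ with the following property. For every $d\in\mathbb N$ and every nonzero Borel measure $\mu$ on $\R^d$ that fulfills \eqref{eq:mu}, the function
\begin{equation}
F(q,t):=B\Big(-A\log\sigma(q,t)+\log Z\big(q,\sigma(q,t)\big)\Big)
\end{equation}
is a $\nu_0$-self-concordant barrier for $\epi v$. Its Hessian is positive definite.
\end{theorem}
\begin{proof}
Let $\Phi:=-A\log\sigma+\log Z$, which is $C^3$. By Propositions \ref{prp:slack} (ii) and \ref{prp:potential} (ii),
\begin{equation}
\Phi^{(2)}\ge(cA-C)(H+X^2)+cU^2\,.
\end{equation}
Fix a universal $A$ large enough that $\Phi^{(2)}\ge cN^2$. If $h\ne0$, then $U>0$. If $h=0$ and $\eta\ne0$, then $X\ne0$ by \eqref{eq:sigma}. Hence, the Hessian of $\Phi$ is positive definite.

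By Propositions \ref{prp:slack} (i) and \ref{prp:potential} (i), we have $|\Phi^{(j)}|\le CN^j$ for $j=1,2,3$. Thus, there are universal constants $C_1,C_2$ such that
\begin{equation}
|\Phi^{(3)}|\le C_1\big(\Phi^{(2)}\big)^{3/2}\qquad\text{and}\qquad\big(\Phi^{(1)}\big)^2\le C_2\,\Phi^{(2)}\,.
\end{equation}
With $B:=C_1^2/4$ and $\nu_0:=BC_2$, the function $F=B\Phi$ fulfills both inequalities of Definition \ref{def:barrier}.

Finally, let $(q,t)$ converge to a boundary point of $\epi v$. Then $\sigma\to0$ by \eqref{eq:sigmabound}. Eventually $\ell(q,\sigma)\le\ell(q,1)$, which stays bounded. Hence, $\log Z$ is bounded below by Lemma \ref{lmm:Z} (i), and $F\to\infty$.
\end{proof}

\begin{corollary}[Minimal barrier parameter]\label{cor:sublevel}
Let $v(q)=\sum_{i=1}^nw_i\,\ol{y_i}q$ and $a>\min v$. Then $\{v\le a\}$ has a $\nu_0$-self-concordant barrier, and it has none with parameter less than $1$.
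\end{corollary}
\begin{proof}
By Theorem \ref{thm:main} and Lemma \ref{lmm:ref} (i), the epigraph of $v$ has a $\nu_0$-self-concordant barrier. Restrict it to the hyperplane $t=a$, which meets the interior of the epigraph. The lower bound is Lemma \ref{lmm:ref} (iii).
\end{proof}

\begin{example}
Let $d=1$ and $\mu=\delta_{-1}+\delta_1$, so that $v=0$ on $[-1,1]$. Let $|q|<1$ and $0<t<1-|q|$. Then both points are far, $\sigma=t/K$, and $H=0$. Thus, $-\log\sigma$ is constant in $q$ and does not notice the two corners of the epigraph. By Lemma \ref{lmm:Z}, we have $Z\asymp\ell^{-3}\asymp(1-|q|)^{-3}$. Hence, $\log Z$ acts like a barrier for the interval $[-1,1]$.
\end{example}

\begin{remark}[on Theorem \ref{thm:main}]\mbox{ }
\begin{enumerate}
\item We determine the order of the minimal parameter, not its exact value. The constant $\nu_0$ from the proof is large. Any constant that works for all epigraphs is at least $2$, as Lemma \ref{lmm:ref} (iii) applies to $\{(q,t)\in\R^2\mid|q|\le t\}$.
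\item The result depends on the Euclidean norm. For the maximum norm and $n=1$, the sublevel sets are cubes, which require $\nu\ge d$.
\item For $n$ data points, the barrier can be evaluated to any accuracy with polynomially many arithmetic operations. The functions $\ell(y_i,\cdot)$ are piecewise linear, so the radii $R_{y_i}$ have a closed form. Equation \eqref{eq:sigma} can be solved by bisection starting from \eqref{eq:sigmabound}. In Lemma \ref{lmm:packing}, one can take single points as cells, and each $\mu_{\rho,\theta}$ has total mass at most $n$. By Lemma \ref{lmm:Z} (i), dropping the terms with $\rho/\ell$ or $s/\lambda$ outside of $[2^{-J},2^J]$ changes $Z$ by a relative error of at most $Cn2^{-J}$. We do not claim an improvement in total running time over \cite{CLM16}.
\end{enumerate}
\end{remark}

\section{Consequences}\label{sec:conseq}

\subsection{Transformed Fr\'echet Means}\label{ssec:tran}
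For a transformation $\tau$ and a random variable $Y$ in $\R^d$, the $\tau$-Fr\'echet means of $Y$ are the minimizers of
\begin{equation}
v_\tau(q):=\E\big[\tau(\ol Yq)-\tau(\norm Y)\big]\,.
\end{equation}
We consider transformations of the form
\begin{equation}\label{eq:mixture}
\tau(x)=\int_{[0,\infty)}\Big(\sqrt{x^2+\delta^2}-\delta\Big)\Lambda(\mathrm d\delta)\,,
\end{equation}
where $\Lambda$ is a nonzero Borel measure with $\int(1+\delta)^{-1}\Lambda(\mathrm d\delta)<\infty$. They are nondecreasing and convex with concave derivative. A point mass at $0$ gives the median, and a point mass at $\delta>0$ gives the pseudo-Huber loss. By scaling, $\Lambda(\mathrm d\delta)=\delta^{\alpha-2}\dl\delta$ gives a multiple of $x^\alpha$ for $\alpha\in(1,2)$.

\begin{corollary}\label{cor:tran}
Let $\tau$ be of the form \eqref{eq:mixture}, or let $\tau(x)=x^2$. Assume $\E[\tau'(\norm Y)]<\infty$. Then $\epi v_\tau$ has a $\nu_0$-self-concordant barrier.
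\end{corollary}
\begin{proof}
For $\tau(x)=x^2$, the function $v_\tau$ is a convex quadratic, and $-\log(t-v_\tau(q))$ is a barrier with parameter $1$.

Otherwise, let $\mu$ be the product of the distribution of $Y$ and $\Lambda$. This is a measure on $\R^{d+1}$ that fulfills \eqref{eq:mu}. Let $v$ be its variance functional. For $y\in\R^d$,
\begin{equation}
\int\frac{\norm y}{1+\sqrt{\norm y^2+\delta^2}}\,\Lambda(\mathrm d\delta)\le\tau'(\norm y)\,.
\end{equation}
Thus, at the points $(q,0)$, the linear term in \eqref{eq:v} is integrable by itself. By Fubini's theorem, $v(q,0)-v_\tau(q)$ is linear in $q$. Hence, $\epi v_\tau$ is an affine image of a hyperplane section of $\epi v$, and this hyperplane meets the interior. The claim follows from Theorem \ref{thm:main} and Lemma \ref{lmm:ref} (i).
\end{proof}

\begin{remark}
The constant stays bounded as $\alpha\searrow1$, although the radial curvature of $x^\alpha$ vanishes in this limit. The Huber loss is not of the form \eqref{eq:mixture}. We leave open whether Corollary \ref{cor:tran} extends to all nondecreasing, convex transformations with concave derivative.
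\end{remark}

\subsection{The Shape of Sublevel Sets}
A general convex body in $\R^d$ can be approximated by an ellipsoid only up to a factor of $d$. For sums of distances, the factor is constant.

\begin{corollary}\label{cor:round}
Let $v(q)=\sum_{i=1}^nw_i\,\ol{y_i}q$ and $a>\min v$. There are a point $z$ and an ellipsoid $\mathcal E$ centered at the origin such that
\begin{equation}
z+\mathcal E\subseteq\{v\le a\}\subseteq z+3\nu_0\,\mathcal E\,.
\end{equation}
\end{corollary}
\begin{proof}
The set $\{v\le a\}$ is bounded. Apply Corollary \ref{cor:sublevel} and Lemma \ref{lmm:ref} (iv).
\end{proof}

\subsection{Path Following}
\begin{corollary}\label{cor:ipm}
Let $v_1,\dots,v_k$ be functions of the form \eqref{eq:finite} on $\R^d$, each with weights that sum to $1$. Set $G:=\max_jv_j$ and let $\epsilon\in(0,\frac12]$. The short-step barrier method, applied with the barriers of Theorem \ref{thm:main}, finds $q$ with $G(q)\le(1+\epsilon)\min G$ in $O(\sqrt k\log(k/\epsilon))$ Newton steps. The implied constant is universal.
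\end{corollary}
\begin{proof}
Let $q_0$ be the weighted mean of the points of $v_1$, and set $a:=G(q_0)$. We may assume $a>0$. By Jensen's inequality, $\ol{q_0}q\le G(q)$ for all $q$. As $G$ is $1$-Lipschitz, this implies $a\le2\min G$. Let
\begin{equation}
\mathcal K:=\{(q,t)\mid G(q)\le t\le4a\}\,.
\end{equation}
By Theorem \ref{thm:main} and Lemma \ref{lmm:ref} (i) and (ii), the set $\mathcal K$ has a barrier with parameter $k\nu_0+1$. Furthermore,
\begin{equation}
\{\ol{q_0}q\le a/2,\ |t-2a|\le a/2\}\subseteq\mathcal K\subseteq\{\ol{q_0}q\le4a,\ |t-2a|\le2a\}\,.
\end{equation}
Hence, Lemma \ref{lmm:ref} (v) applies to the objective $t$ with starting point $(q_0,2a)$ and $\beta=1/8$. The objective varies by at most $4a\le8\min G$ on $\mathcal K$, so relative accuracy $\epsilon/8$ suffices.
\end{proof}

\appendix

\section{Reference Results}
The following facts are not used in the proof of Theorem \ref{thm:main}.

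\begin{lemma}\label{lmm:ref}
Let $F$ be a $\nu$-self-concordant barrier for $\mathcal K\subsetneq\R^d$.
\begin{enumerate}
\item If the image of an affine map $\mathcal A$ meets the interior of $\mathcal K$, then $F\circ\mathcal A$ is a $\nu$-self-concordant barrier for $\mathcal A^{-1}(\mathcal K)$.
\item If $\tilde F$ is a $\tilde\nu$-self-concordant barrier for $\tilde{\mathcal K}$ and the interiors intersect, then $F+\tilde F$ is a $(\nu+\tilde\nu)$-self-concordant barrier for $\mathcal K\cap\tilde{\mathcal K}$.
\item We have $\nu\ge1$. If $\mathcal K$ is a polyhedron with a boundary point that lies on exactly $k$ facets, and these facets have linearly independent normals, then $\nu\ge k$.
\item If $\mathcal K$ is bounded, then $F$ has a minimizer $z$. The ellipsoid $\mathcal E:=\{h\mid D^2F(z)[h,h]\le1\}$ fulfills $z+\mathcal E\subseteq\mathcal K\subseteq z+(\nu+2\sqrt\nu)\mathcal E$.
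\item Let $\mathcal K$ be bounded and $\epsilon,\beta\in(0,\frac12]$. Let $z_0$ be an interior point with $z_0-\beta(\mathcal K-z_0)\subseteq\mathcal K$. Started at $z_0$, the two-stage short-step barrier method minimizes a linear function over $\mathcal K$ up to $\epsilon$ times its range on $\mathcal K$ in $O(\sqrt\nu\log(\nu/(\beta\epsilon)))$ Newton steps.
\end{enumerate}
\end{lemma}
\begin{proof}
See \cite[Section 2.3]{NN94} for (i)--(iii), \cite[Sections 4.1 and 4.2]{Nes04} for (iv), and \cite[Section 2.4]{Ren01} for (v).
\end{proof}

\section{Omitted Proofs}\label{app:omitted}

\subsection{From Section \ref{sec:prelim}}
\begin{proof}[Proof of Lemma \ref{lmm:phi}]
On the unit ball, $\varphi(z)=\psi(\norm z^2)$, where $\psi$ is the cubic Taylor polynomial of the square root at $1$. Hence, $\varphi$ is $C^3$. Its derivatives on the ball are fixed polynomials in the inner products of $z$ and the directions, so they are bounded independently of $d$. For $x\in(0,1]$,
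\begin{equation}
\frac{\tau_0'(x)}x=\frac{15-10x^2+3x^4}8\ge1\qquad\text{and}\qquad\tau_0''(x)=\frac{15}8(1-x^2)^2\,.
\end{equation}
Thus, $\tau_0$ is increasing and convex, with $\tau_0'\le1$ and $\tau_0(0)=\frac5{16}$. This proves (i).

For (ii) and (iii), we may assume $\norm h=1$ and, by continuity, $x:=\norm z>0$. Let $g(\xi):=\norm{z+\xi h}$ and $b:=g'(0)^2\in[0,1]$. By \eqref{eq:G},
\begin{equation}
D\varphi(z)[h]^2=\tau_0'(x)^2\,b\,,\qquad D^2\varphi(z)[h,h]=\tau_0''(x)\,b+\frac{\tau_0'(x)}x(1-b)\,.
\end{equation}
If $x\ge1$, the left-hand side of (ii) equals $1$. If $x<1$, it is a convex combination of
\begin{equation}
\tau_0'(x)^2+\tau_0(x)\tau_0''(x)\ge x^2+\tfrac12(1-x^2)^2\ge\tfrac12\qquad\text{and}\qquad\tau_0(x)\frac{\tau_0'(x)}x\ge\tfrac5{16}\,.
\end{equation}
Finally, (iii) follows from $\dist(z,\R h)^2=x^2(1-b)$ and $\tau_0'(x)/x\ge1/\max(1,x)\ge x^2/(1+x)^3$.
\end{proof}

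\subsection{From Section \ref{sec:smooth}}
\begin{proof}[Proof of Lemma \ref{lmm:scale}]
Let $E(q,r):=\int(r-\ol zq)_+\,\mu(\mathrm dz)$.
\begin{enumerate}
\item The triangle inequality yields $E(y,r+\ol yq)\ge E(q,r)$, and the same holds with $y$ and $q$ exchanged. This proves the first claim. The second follows as $E(q,\cdot)$ is nondecreasing and $E(q,ur)\ge uE(q,r)$ for $u\ge1$.
\item We have $\frac\ell2\,\mu(\ball q{\ell/2})\le E(q,\ell)=s\le\ell\,\mu(\ball q\ell)$.
\item By (i), we have $\ell(y,s)/8\le R_y(s)\le\ell(y,s)/4$, which implies \eqref{eq:R}. Substitution gives
\begin{equation}
R_y(s)=\frac18\int_0^\infty\ell(y,u)\,\frac{\kappa(u/s)}{s}\dl u\,.
\end{equation}
The function $\kappa$ is $C^3$ on $\R$. For $k\le3$, the $k$-th derivative of $\kappa(u/s)/s$ in $s$ is bounded by $Cs^{-k-1}$ and vanishes unless $u\in[s,2s]$. On this interval, $\ell(y,u)\le2\ell(y,s)\le16R_y(s)$.\qedhere
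\end{enumerate}
\end{proof}

\end{document}
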